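\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{A short proof of the minimal time of observability\\ for the singular Grushin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of R. Vanlaere's bounds on the minimal time of observability for the Grushin equation with an inverse square potential. A Carleman estimate in which no constant is tracked reduces the problem to a fixed number of eigenfunctions. The sharp time then comes from the equivalence of norms in finite dimension. The argument gives the exact minimal time whenever the observation set is closer to the singularity than the outer boundary is.
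\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Vanlaere \cite[Theorem 1.3]{V1}. The singular Grushin equation was known to be observable from vertical strips in large time \cite{CG,AT}, and that theorem bounds the minimal time explicitly from both sides. We recover both bounds without quoting any observability result, and we find that under its hypotheses the lower bound is an equality.

\subsection{Setting and main result}

Let $\Omega=\Omega_x\times\Omega_y$, where $\Omega_y$ is a compact Riemannian manifold of positive dimension, with or without boundary. As in \cite{V1}, the set $\Omega_x\subset\R^d$ is of one of two types.
\begin{enumerate}[label=$\mathrm{H}_{\arabic*}$]
\item\label{H1} $d=1$ and $\Omega_x=(0,L)$. We then put $X=(0,\infty)$ and $R_0=L$.
\item\label{H2} $d\ge3$ and $\Omega_x$ is a smooth bounded domain containing $0$. We then put $X=\R^d\setminus\{0\}$ and $R_0=\dist(0,\partial\Omega_x)$.
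\end{enumerate}
In both cases Hardy's inequality reads
\begin{equation}\label{hardy}
\Hc\int\frac{u^2}{|x|^2}\le\int|\nabla u|^2,\qquad u\in H^1_0(\Omega_x),\qquad \Hc=\frac{(d-2)^2}{4}>0 .
\end{equation}
For $\nu>0$ we consider
\begin{equation}\label{system}
\left\{\begin{array}{ll}
\partial_tf-\Delta_xf-|x|^2\Delta_yf+\dfrac{\nu^2-\Hc}{|x|^2}f=0&\text{in }(0,T)\times\Omega,\\[6pt]
f=0&\text{on }(0,T)\times\partial\Omega,\\[3pt]
f(0)=f_0\in L^2(\Omega).
\end{array}\right.
\end{equation}
The system is \emph{observable} from $\omega\subset\Omega$ in time $T$ if $\|f(T)\|_{L^2(\Omega)}\le C\|f\|_{L^2((0,T)\times\omega)}$ with $C$ independent of $f_0$. The infimum of these times is written $T(\omega)$.

\begin{theorem}\label{main}
Assume \ref{H1} or \ref{H2}, and let $\nu>0$. Let $\omega_x\subset\Omega_x$ be open and nonempty, $\omega=\omega_x\times\Omega_y$, and $a=\dist(0,\omega_x)$.
\begin{enumerate}[label=\textup{(\roman*)}]
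\item One has $T(\omega)\ge\dfrac{a^2}{4(1+\nu)}$.
\item If $a<R_0$, which is automatic under \ref{H1}, then $T(\omega)=\dfrac{a^2}{4(1+\nu)}$.
\item In particular, if a domain $\mathcal O\subset\subset\Omega_x$ contains $0$ and satisfies $\partial\mathcal O\subset\partial\omega_x$, then
\[
T(\omega)=\frac{a^2}{4(1+\nu)}\le\frac{\sup\{|x|^2:\ x\in\partial\mathcal O\}}{4(1+\nu)}.
\]
\end{enumerate}
\end{theorem}

Items (i) and (iii) contain the two bounds of \cite[Theorem 1.3]{V1}. Item (ii) contains its one-dimensional form, in which $\omega_x=(a,b)$ with $0<a<b\le L$. Equality in (i) is conjectured in \cite{V1} for every $\omega_x$. Section \ref{sec:further} shows that it can fail if no condition is imposed.

\subsection{Comments on the result and the literature}

The proof in \cite{V1} adapts the sharp boundary Carleman estimate of Beauchard, Dard\'e and Ervedoza \cite{BDE}. It also uses eigenvalue asymptotics derived from the zeros of Kummer functions \cite{VK}, and Agmon estimates. Two more steps are taken there as known: the observability of each single Fourier mode, and the passage from boundary controls to interior controls. The latter uses a full collar of $\partial\mathcal O$ inside $\omega_x$.

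When $\Omega_x$ is a ball centred at $0$, item (ii) is due to Dard\'e and Trabut \cite{DT} for $\nu^2=\Hc$, and to Vanlaere \cite{V2} for all $\nu\ge0$. The first proof combines two Carleman estimates. The second uses the moments method, with uniform spectral gaps and eigenfunction bounds for infinitely many radial operators. Both end with a Lebeau--Robbiano iteration in the angular variable.

We replace these tools by one non-sharp Carleman estimate and a finite-dimensional argument. The ideas that we borrow are the following.
\begin{itemize}
\item The Fourier reduction, and the comparison of a cost with a dissipation rate, go back to \cite{BCG}.
\item The work closest in method is that of Huang, Wang and Yu \cite{HWY}, on the non-singular equation in the whole space. They absorb a non-sharp cost by the decay of the high Hermite modes and estimate the low modes directly. A related splitting appears in \cite{BHT}. We use the same scheme. Proposition \ref{low} makes it available on a bounded domain with the singular potential, by the quasimode technique of harmonic approximation \cite{HS}.
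\item Non-sharp costs like that of Proposition \ref{rough} underlie \cite{BCG,BCY,CG,AT}. Our weight is that of Fursikov and Imanuvilov \cite{FI}, made quadratic at the singularity as in \cite{VZ,Er}, and we regularize the potential as in \cite{BZ}. The computation is arranged so that Hardy's inequality applies once, on the whole domain, and no Caccioppoli inequality is needed.
\item The lower bound uses the Davies--Gaffney weighted energy estimate \cite{Da}. It is paired with concentrated data of low energy, as is done in \cite{BHT} for stronger degeneracies.
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:fourier} reduces the problem to the Fourier components, and Section \ref{sec:sketch} outlines the argument. The two ingredients of the upper bound are proved in Sections \ref{sec:carleman} and \ref{sec:spectral}. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Section \ref{sec:further} collects some complements.

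\section{Well-posedness and Fourier decomposition}\label{sec:fourier}

Functions are real valued, and functions on $\Omega_x$ are extended by zero. We write $\|\cdot\|$ for the norm of $L^2(X)$ and $\|\cdot\|_U$ for that of $L^2(U)$. For $\xi\ge0$, set
\[
Q_\xi(u)=\int|\nabla u|^2+\Big(\frac{\nu^2-\Hc}{|x|^2}+\xi^2|x|^2\Big)u^2 .
\]
By \eqref{hardy} and $\nu>0$, $Q_\xi^{1/2}$ is an equivalent norm on $H^1_0(\Omega_x)$. It defines a positive self-adjoint operator with compact resolvent on $L^2(\Omega_x)$,
\[
G_\xi=-\Delta+\frac{\nu^2-\Hc}{|x|^2}+\xi^2|x|^2,
\]
with eigenvalues $\lambda_{\xi,1}\le\lambda_{\xi,2}\le\cdots$. Since $C_c^\infty(\Omega_x\setminus\{0\})$ is dense in $H^1_0(\Omega_x)$, a function $u\in H^1_0(\Omega_x)$ lies in $D(G_\xi)$ as soon as $G_\xi u$, computed away from the origin, is square integrable.

Let $(\phi_n)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta_y$, with eigenvalues $\xi_n^2$, where $0\le\xi_n\to\infty$. The operator in \eqref{system} is taken in its Friedrichs realization. Its form at $\sum u_n(x)\phi_n(y)$ equals $\sum Q_{\xi_n}(u_n)$, so it is the orthogonal sum of the $G_{\xi_n}$. By Parseval's identity, \eqref{system} is observable from $\omega$ in time $T$ if and only if there is $C$ such that
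\begin{equation}\label{uniform}
\|f(T)\|\le C\|f\|_{(0,T)\times\omega_x},\qquad f(t)=e^{-tG_\xi}f_0,
\end{equation}
for all $f_0\in L^2(\Omega_x)$ and all $\xi\in\{\xi_n\}$. From now on $f$ denotes such a solution, a function of $(t,x)$ only.

\section{Sketch of proofs}\label{sec:sketch}

For the upper bound, we first observe $f$ in a short time $\tau$ at a cost $e^{M(1+\xi)}$, with no control on $M$. A further time $\tau$ cancels this cost on all eigenfunctions with eigenvalue at least $M\xi/\tau$. The number of remaining eigenfunctions is bounded independently of $\xi$. Up to negligible errors they have the form $p(x)e^{-\xi|x|^2/2}$, with $p$ in a fixed finite-dimensional space. They are therefore observed at a cost $Ce^{\xi\rho^2/2}$, for any $\rho>a$. The decay $e^{-2(1+\nu)\xi t}$ cancels this second cost in time $\rho^2/(4(1+\nu))$.

For the lower bound, we test \eqref{uniform} on a fixed bump function rescaled to size $\xi^{-1/2}$.

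\section{Interior observability via a Carleman estimate}\label{sec:carleman}

\begin{proposition}\label{rough}
For every $\tau>0$ there is $M>0$ such that, for all $\xi\ge0$ and $f_0\in L^2(\Omega_x)$,
\[
\|f(\tau)\|\le e^{M(1+\xi)}\|f\|_{(0,\tau)\times\omega_x}.
\]
\end{proposition}

\subsection{The weight}

We write $\partial_n$ for the outward normal derivative and $D^2$ for the Hessian.

\begin{lemma}\label{weight}
There are $\varphi,m\in C^\infty(\overline{\Omega_x})$ and $c>0$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi\le-1$ in $\Omega_x$, and $\partial_n\varphi\le0$ on $\partial\Omega_x$;
\item $\nabla\varphi=x+O(|x|^3)$ and $m=O(|x|^2)$;
\item $D^2\varphi+m\,\mathrm{Id}\ge\mathrm{Id}$ in $\Omega_x$;
\item $\Gamma:=D^2\varphi(\nabla\varphi,\nabla\varphi)-m|\nabla\varphi|^2\ge c|x|^2$ in $\Omega_x\setminus\omega_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
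We first find a smooth $\psi\ge0$, equal to $|x|^2/2$ near $0$, with $\partial_n\psi\le0$, and with no critical point in $\overline{\Omega_x}\setminus(\omega_x\cup\{0\})$. If $d=1$, take $\psi'>0$ on $(0,x_0)$ and $\psi'<0$ on $(x_0,L]$, where $x_0\in\omega_x$.

If $d\ge3$, we use the construction of \cite{FI}. Take a smooth $\psi_0$, positive on $U=\Omega_x\setminus\{0\}$, equal to $|x|^2/2$ near $0$ and to $\dist(x,\partial\Omega_x)$ near $\partial\Omega_x$. Let $\zeta\in C^\infty_c(U)$ equal $1$ near the critical points of $\psi_0$ in $U$. By Sard's theorem, $\nabla\psi_0$ has arbitrarily small regular values $v$. For such a $v$, the function $\psi_0-\zeta\,v\cdot x$ is nonnegative and has finitely many critical points in $U$. Since $U$ is connected and $d\ge2$, a compactly supported diffeomorphism of $U$ moves these points into $\omega_x$. Composing with its inverse gives $\psi$.

By compactness, and the form of $\psi$ near $0$, there are $b,c>0$ with
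\[
D^2\psi\ge(1-b|x|^2)\,\mathrm{Id}\ \text{ in }\Omega_x,\qquad|\nabla\psi|^2\ge c|x|^2\ \text{ in }\Omega_x\setminus\omega_x .
\]
Put $\alpha=2b/c$, $m=b|x|^2e^{\alpha\psi}$ and $\varphi=\alpha^{-1}e^{\alpha\psi}-K$, with $K$ so large that $\varphi\le-1$. Then $\nabla\varphi=e^{\alpha\psi}\nabla\psi$ and $D^2\varphi=e^{\alpha\psi}(D^2\psi+\alpha\nabla\psi\otimes\nabla\psi)$, which gives (a), (b) and (c). Outside $\omega_x$,
\[
\Gamma\ge e^{3\alpha\psi}|\nabla\psi|^2\big(1-2b|x|^2+\alpha|\nabla\psi|^2\big)\ge c|x|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{rough}}

\emph{Step 1: regularization.} By density we may take $f_0\in C_c^\infty(\Omega_x)$. For $\epsilon\ge0$ put $V_\epsilon=(\nu^2-\Hc)/(|x|^2+\epsilon)$. With $\kappa=\min(\nu^2,\Hc)>0$ we have, uniformly in $\epsilon$,
\begin{equation}\label{pot}
V_\epsilon\ge\frac{\kappa-\Hc}{|x|^2},\qquad-x\cdot\nabla V_\epsilon\ge2\,\frac{\kappa-\Hc}{|x|^2},\qquad|x|^2|V_\epsilon|+|x|^3|\nabla V_\epsilon|\le C .
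\end{equation}
For $\epsilon>0$, let $f_\epsilon$ be the solution with $V_\epsilon$ in place of $V_0$. It is smooth on $[0,\tau]\times\overline{\Omega_x}$, and $\|f_\epsilon(t)\|$ is nonincreasing. By \eqref{hardy} and \eqref{pot}, the difference $z=f_\epsilon-f$ satisfies
\[
\frac12\frac{d}{dt}\|z\|^2+\kappa\Big\|\frac z{|x|}\Big\|^2\le\int(V_0-V_\epsilon)fz,
\qquad\text{so}\qquad
\sup_{[0,\tau]}\|z\|^2\le\frac1{2\kappa}\int_0^\tau\big\||x|(V_0-V_\epsilon)f\big\|^2dt .
\]
The last integral tends to $0$ by dominated convergence, since $f/|x|\in L^2((0,\tau)\times\Omega_x)$. It is thus enough to prove the estimate for $f_\epsilon$, with $M$ independent of $\epsilon$.

\medskip\noindent\emph{Step 2: integration by parts.} For $s\ge1$ let $\sigma(t)=s(1+\xi)\,\tau^4t^{-2}(\tau-t)^{-2}$. Then
\begin{equation}\label{sigma}
1+\xi\le\sigma/s,\qquad|\sigma'|+|\sigma''|\le C\sigma^2/s .
\end{equation}
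Until $s$ is fixed, $C$ denotes constants independent of $s,\xi,\epsilon$ and $f_0$. The function $g=e^{\sigma\varphi}f_\epsilon$ vanishes on $\partial\Omega_x$, and to infinite order at $t=0$ and $t=\tau$. It solves $\mathsf P_1g+\mathsf P_2g=0$, where
\begin{gather*}
\mathsf P_1g=-\Delta g+Wg,\qquad W=V_\epsilon+\xi^2|x|^2-\sigma^2|\nabla\varphi|^2-\sigma'\varphi,\\
\mathsf P_2g=\partial_tg+\sigma(2\nabla\varphi\cdot\nabla g+g\Delta\varphi).
\end{gather*}
Hence, pointwise,
\begin{equation}\label{square}
\mathsf P_1g\,(\mathsf P_2g+2\sigma mg)=-(\mathsf P_1g)^2+2\sigma mg\,\mathsf P_1g\le\sigma^2m^2g^2 .
\end{equation}
Write $\iint$ for the integral over $(0,\tau)\times\Omega_x$. Integration by parts gives
\begin{align*}
\iint\mathsf P_1g\;\partial_tg&=-\frac12\iint(\partial_tW)g^2,\\
\iint\mathsf P_1g\;\sigma(2\nabla\varphi\cdot\nabla g+g\Delta\varphi)&=\iint\sigma\Big[2D^2\varphi(\nabla g,\nabla g)-\Big(\nabla\varphi\cdot\nabla W+\frac12\Delta^2\varphi\Big)g^2\Big]\\
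&\qquad-\int_0^\tau\!\!\int_{\partial\Omega_x}\sigma\,\partial_n\varphi\,(\partial_ng)^2,\\
\iint\mathsf P_1g\;2\sigma mg&=\iint\sigma\big[2m|\nabla g|^2+(2mW-\Delta m)g^2\big].
\end{align*}
We add these identities, use \eqref{square}, (a) and (c), and insert the expression of $W$. The result is
\begin{equation}\label{key}
\iint2\sigma|\nabla g|^2+\big(-\sigma\,x\cdot\nabla V_\epsilon+2\sigma^3\Gamma+E_1+E_2\big)g^2\le0,
\end{equation}
where
\begin{align*}
E_1&=\sigma\Big(2mV_\epsilon-(\nabla\varphi-x)\cdot\nabla V_\epsilon-\Delta m-\frac12\Delta^2\varphi\Big)+\frac12\sigma''\varphi,\\
E_2&=2\sigma\xi^2\big(m|x|^2-x\cdot\nabla\varphi\big)+2\sigma\sigma'\big(|\nabla\varphi|^2-m\varphi\big)-\sigma^2m^2 .
\end{align*}

\noindent\emph{Step 3: absorption.} Put $J=\sigma|x|^{-2}+\sigma^3|x|^2$, so that $J\ge2\sigma^2$. By (b), \eqref{pot} and \eqref{sigma},
\[
|E_1|\le C\sigma^2/s\le CJ/s,\qquad|E_2|\le C\sigma^3|x|^2/s\le CJ/s .
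\]
By \eqref{hardy} and \eqref{pot}, the first two terms of \eqref{key} contribute at least $2\kappa\iint\sigma|x|^{-2}g^2$. By (d), $\Gamma\ge c|x|^2-C\mathbf 1_{\omega_x}$. Therefore
\[
\Big(2\min(\kappa,c)-\frac Cs\Big)\iint Jg^2\le C\int_0^\tau\!\!\int_{\omega_x}\sigma^3g^2\le C\|f_\epsilon\|^2_{(0,\tau)\times\omega_x},
\]
because $\sigma^3e^{2\sigma\varphi}\le\sigma^3e^{-2\sigma}\le C$. Fix $s$ so that the first factor is positive. For $\tau/3\le t\le2\tau/3$ we have $Je^{2\sigma\varphi}\ge e^{-C(1+\xi)}$ and $\|f_\epsilon(t)\|\ge\|f_\epsilon(\tau)\|$. The proposition follows.\qed

\section{Spectral analysis}\label{sec:spectral}

\subsection{The operator on $X$}

We recall the classical diagonalization of the Friedrichs operator $\mathcal G_\xi$ defined on $L^2(X)$ by the form $Q_\xi$ on $C_c^\infty(X)$, for $\xi>0$. If $d\ge3$, let $Y$ run through an orthonormal basis of spherical harmonics, and put $\beta=\sqrt{\nu^2+\ell(\ell+d-2)}$, where $\ell$ is the degree of $Y$. If $d=1$, put $Y=1$ and $\beta=\nu$. The Laguerre polynomials $L_k^{(\beta)}$, $k\ge0$, solve $zL''+(\beta+1-z)L'+kL=0$ and form an orthogonal basis of $L^2((0,\infty),z^\beta e^{-z}dz)$ \cite[Chapter V]{Sz}. Taking $z=|x|^2$ in polar coordinates, we see that the functions
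\begin{equation}\label{basis}
\Phi(x)=|x|^{\beta+1-d/2}\,Y(x/|x|)\,L_k^{(\beta)}(|x|^2)\,e^{-|x|^2/2}
\end{equation}
form an orthogonal basis of $L^2(X)$.

On a product $|x|^{\beta+1-d/2}Y\,w(z)$, the differential expression of $\mathcal G_1$ acts as $w\mapsto-4zw''-4(\beta+1)w'+zw$. Hence $\mathcal G_1\Phi=(4k+2+2\beta)\Phi$ in $X$. Near the origin, $|\nabla\Phi|+|\Phi|/|x|=O(|x|^{\nu-d/2})$ is square integrable. Cutting off at $0$ and at infinity then shows that $\Phi$ lies in the form domain, so it is an eigenfunction of $\mathcal G_1$.

We normalize these functions and list them as $\Phi_1,\Phi_2,\dots$, with eigenvalues $\mu_1\le\mu_2\le\cdots\to\infty$. In particular
\begin{equation}\label{bottom}
\mu_1=2(1+\nu)=\inf\{Q_1(h):\ h\in C_c^\infty(X),\ \|h\|=1\}.
\end{equation}
By scaling, the functions $\Phi_{\xi,j}(x)=\xi^{d/4}\Phi_j(\sqrt\xi\,x)$ form an orthonormal eigenbasis of $\mathcal G_\xi$, with eigenvalues $\xi\mu_j$. The form domain of $\mathcal G_\xi$ contains $H^1_0(\Omega_x)$, so the min-max principle gives
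\begin{equation}\label{minmax}
\lambda_{\xi,j}\ge\xi\mu_j,\qquad j\ge1 .
\end{equation}

\subsection{Observation of the first eigenfunctions}

\begin{proposition}\label{low}
Let $a<\rho<R_0$, and let $N$ satisfy $\mu_N<\mu_{N+1}$. Let $\Pi$ be the orthogonal projection onto the span of the first $N$ eigenfunctions of $G_\xi$. There are $C,\xi_*>0$ such that
\[
\|u\|\le Ce^{\xi\rho^2/2}\|u\|_{\omega_x}\qquad\text{for all }\xi\ge\xi_*\text{ and }u\in\Ran\Pi .
\]
\end{proposition}

\begin{proof}
Let $\xi\ge1$ and $F_\xi=\operatorname{span}(\Phi_{\xi,1},\dots,\Phi_{\xi,N})$. We first prove the inequality on $F_\xi$. By \eqref{basis}, each $e^{|x|^2/2}\Phi_j$ is a finite sum of homogeneous functions, analytic on $X$ and square integrable near $0$. Let $\mathcal P$ be the span of these homogeneous terms for $j\le N$. This space is finite dimensional and independent of $\xi$, and every $v\in F_\xi$ equals $p\,e^{-\xi|x|^2/2}$ for some $p\in\mathcal P$.

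The open set $\omega'=\omega_x\cap\{|x|<\rho\}$ is nonempty and $X$ is connected. By analyticity, $\|\cdot\|_{\omega'}$ is a norm on $\mathcal P$. All norms on $\mathcal P$ are equivalent, so
\begin{equation}\label{norms}
\|v\|\le\|p\,e^{-|x|^2/2}\|\le C\|p\|_{\omega'}\le Ce^{\xi\rho^2/2}\|v\|_{\omega_x},\qquad v\in F_\xi .
\end{equation}

We now pass from $F_\xi$ to $\Ran\Pi$. Fix $R\in(\rho,R_0)$ and a smooth cutoff $0\le\chi\le1$, supported in $\{|x|<R_0\}$ and equal to $1$ on a neighbourhood of $\{|x|\le R\}$. For $j\le N$ we have $\chi\Phi_{\xi,j}\in D(G_\xi)$ and
\[
(G_\xi-\xi\mu_j)(\chi\Phi_{\xi,j})=-2\nabla\chi\cdot\nabla\Phi_{\xi,j}-\Phi_{\xi,j}\Delta\chi .
\]
By \eqref{basis}, both this function and $(1-\chi)\Phi_{\xi,j}$ have norm $O(e^{-\xi R^2/2})$. By \eqref{minmax}, $G_\xi-\xi\mu_j\ge\mu_{N+1}-\mu_N>0$ on $\Ran(1-\Pi)$. Thus $(1-\Pi)(\chi\Phi_{\xi,j})$ also has norm $O(e^{-\xi R^2/2})$, and by linearity
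\begin{equation}\label{close}
\|v-\Pi(\chi v)\|\le Ce^{-\xi R^2/2}\|v\|,\qquad v\in F_\xi .
\end{equation}
For large $\xi$, the map $v\mapsto\Pi(\chi v)$ from $F_\xi$ to $\Ran\Pi$ is therefore injective. Both spaces have dimension $N$, so every $u\in\Ran\Pi$ equals $\Pi(\chi v)$ for some $v\in F_\xi$. Then \eqref{norms} and \eqref{close} give
\[
\|v\|\le Ce^{\xi\rho^2/2}\|u\|_{\omega_x}+Ce^{-\xi(R^2-\rho^2)/2}\|v\| .
\]
The last term is absorbed for large $\xi$, and $\|u\|\le\|v\|$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection{Upper bound for the minimal time}

Assume $a<R_0$ and let $T>a^2/(4(1+\nu))$, that is, $\mu_1T>a^2/2$. Choose $\rho\in(a,R_0)$ and $\tau>0$ with
\[
\mu_1(T-3\tau)\ge\rho^2/2 .
\]
Take $M$ from Proposition \ref{rough}. Then take $N$ with $\mu_N<\mu_{N+1}$ and $\tau\mu_{N+1}\ge M$, and let $\Pi$ and $\xi_*$ be as in Proposition \ref{low}. Write $I=\|f\|_{(0,T)\times\omega_x}$.

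If $0\le\xi\le\xi_*$, then $\|f(T)\|\le\|f(\tau)\|\le e^{M(1+\xi_*)}I$.

If $\xi\ge\xi_*$ and $2\tau\le t\le3\tau$, then \eqref{minmax} and Proposition \ref{rough} give
\[
\|(1-\Pi)f(t)\|\le e^{-\tau\xi\mu_{N+1}}\|f(\tau)\|\le e^MI .
\]
Applying Proposition \ref{low} to $\Pi f(t)=f(t)-(1-\Pi)f(t)$, we obtain
\[
\|f(3\tau)\|\le\|f(t)\|\le Ce^{\xi\rho^2/2}\big(\|f(t)\|_{\omega_x}+I\big).
\]
Averaging over $t\in[2\tau,3\tau]$ yields $\|f(3\tau)\|\le Ce^{\xi\rho^2/2}I$. By \eqref{minmax} again,
\[
\|f(T)\|\le e^{-\xi\mu_1(T-3\tau)}\|f(3\tau)\|\le CI .
\]
So \eqref{uniform} holds uniformly in $\xi\ge0$, and $T(\omega)\le a^2/(4(1+\nu))$. Together with (i), proved below, this is (ii).

For (iii), let $r=\min_{\partial\mathcal O}|x|$. The closed ball of centre $0$ and radius $r$ lies in $\overline{\mathcal O}\subset\Omega_x$, so $r<R_0$. Also $a\le r$, because $\partial\mathcal O\subset\overline{\omega_x}$. Hence (ii) applies, and $a^2\le\sup_{\partial\mathcal O}|x|^2$.

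\subsection{Lower bound for the minimal time}\label{sec:lower}

Suppose that \eqref{uniform} holds at time $T$. Fix $h\in C_c^\infty(X)$ with $\|h\|=1$, and take $f_0(x)=\xi^{d/4}h(\sqrt\xi\,x)$. For large $\xi$ this function is supported in $\Omega_x$. It satisfies $\|f_0\|=1$ and $Q_\xi(f_0)=\xi Q_1(h)$. Jensen's inequality, applied to the expansion of $f_0$ in eigenfunctions of $G_\xi$, gives
\begin{equation}\label{jensen}
\|f(T)\|\ge e^{-TQ_\xi(f_0)}=e^{-T\xi Q_1(h)}.
\end{equation}
Let $\mathcal A(x)=|x|^2/2$ and $w=e^{\xi\mathcal A}$. Since $|\nabla\mathcal A|\le|x|$, testing the equation with $w^2f$ gives
\begin{equation}\label{gaffney}
-\frac12\frac d{dt}\|wf\|^2=Q_\xi(wf)-\xi^2\int|\nabla\mathcal A|^2w^2f^2\ge Q_0(wf)\ge0 .
\end{equation}
Moreover $w$ is bounded on the support of $f_0$, uniformly in $\xi$. Hence
\[
\|f(t)\|_{\omega_x}\le e^{-\xi\inf_{\omega_x}\mathcal A}\,\|wf_0\|\le Ce^{-\xi\inf_{\omega_x}\mathcal A}.
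\]
Insert this and \eqref{jensen} in \eqref{uniform}, and let $\xi=\xi_n\to\infty$. We get $TQ_1(h)\ge\inf_{\omega_x}\mathcal A$. Taking the infimum over $h$ and using \eqref{bottom},
\begin{equation}\label{lower}
2(1+\nu)T\ge\inf_{\omega_x}\mathcal A .
\end{equation}
The right-hand side equals $a^2/2$. This proves (i) and completes the proof of Theorem \ref{main}.\qed

\section{Extensions and open problems}\label{sec:further}

\subsubsection*{Other degeneracies}

Section \ref{sec:lower} also proves the negative results \cite[Theorems 1.5 and 1.6]{V1}. If the coefficient of $\Delta_y$ is $|x|^{2\gamma}$ with $\gamma>1$, take $\mathcal A=|x|^{1+\gamma}/(1+\gamma)$ and rescale $h$ to size $\xi^{-1/(1+\gamma)}$. The energy of $f_0$ is then $O(\xi^{2/(1+\gamma)})=o(\xi)$, so \eqref{uniform} fails for every $T$ when $a>0$.

If $d=1$ and the coefficient is $q(x)^2$, with $q\in C^1([0,L])$, $q(0)=0<q'(0)$ and $q>0$ on $(0,L]$, keep $f_0$ and take $\mathcal A=\int_0^xq$. The energy of $f_0$ is $\xi\,(Q_{q'(0)}(h)+o(1))$, and we obtain $2q'(0)(1+\nu)T(\omega)\ge\int_0^aq$.

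\subsubsection*{A geometric condition is needed}

Let $d\ge3$, and suppose that $\Omega_x\cap\{|x|<R\}$ has a connected component $U$ that does not contain $0$. This happens for a horseshoe with the origin in one of its ends. Take $\omega_x\subset\subset U$, so that $a<R$. Let $\mathcal A=R^2/2$ on $U$ and $\mathcal A=|x|^2/2$ elsewhere. Since $|x|=R$ on $\partial U\cap\Omega_x$, this function is locally Lipschitz in $\Omega_x$, with $|\nabla\mathcal A|\le|x|$. So \eqref{gaffney} and \eqref{lower} still hold, and
\[
T(\omega)\ge\frac{R^2}{4(1+\nu)}>\frac{a^2}{4(1+\nu)}.
\]
The equality conjectured in \cite{V1} therefore fails on such domains.

\subsubsection*{Open problems}

When $a\ge R_0$, Proposition \ref{rough} and \eqref{minmax} show that $T(\omega)$ is finite, but we do not compute it. The example above suggests that $a^2/2$ should be replaced by the Agmon distance from $0$ to $\omega_x$ along paths in $\Omega_x$. Our proof also leaves out the critical case $\nu=0$, which is treated on the ball in \cite{V2}.

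\end{document}
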